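# Decremental Strongly-Connected Components and Reachability by Halving Backward Edges

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short, self-contained proof that the following can be maintained in a digraph undergoing edge deletions, in near-linear expected total time:

- the strongly-connected components (SCCs), and
- the set of vertices reachable from a source.

This theorem is due to Bernstein, Probst and Wulff-Nilsen and is the first main result of Probst Gutenberg's thesis. Our data structure is a twelve-line procedure, applied $O(\log n)$ times. It needs no static decomposition algorithm, no preprocessing phase and no two-sided separators. It runs in time $O(m\log^4 n)$, and changing one stopping rule improves this to $O(m\log^3 n\log\log n)$.

# 1 Introduction

## 1.1 Problem Statement

Let $G=(V,E)$ be a digraph with $n$ vertices and initially $m\ge n\ge2$ edges, and let $s$ be a source vertex. Edges are deleted one at a time. *Stage* $t$ refers to the graph after $t$ deletions.

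**Decremental SCC and SSR.** The SCC problem asks for the partition of $V$ into SCCs at every stage. The single-source reachability (SSR) problem asks for the set $R$ of vertices reachable from $s$.

**Adversary Model.** A *non-adaptive* adversary fixes the deletions in advance. An *adaptive* adversary may choose each deletion after seeing all earlier answers. As in [BPW19], neither sees the random bits of the data structure.

## 1.2 Previous Work

**Polynomial Overhead.** The tree of Even and Shiloach [ES81] solves SSR in total time $O(mn)$. Roditty and Zwick [RZ08] obtained this bound for SCCs by rooting such trees at random vertices. Henzinger, Krinninger and Nanongkai [HKN14] were the first to beat it. Chechik et al. [CHI+16] reached $\tilde O(m\sqrt n)$ by using separators to keep the trees shallow.

**Near-Linear Time.** Bernstein, Probst and Wulff-Nilsen [BPW19] arranged separators in a hierarchy and obtained expected time $O(m\log^4 n)$. Their result is Theorem 1.5.1 of the thesis [Pro20] and is proved in its Chapter 3. This is the closest work to ours, and we know of no simpler proof.

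**Deterministic Algorithms.** Interior point methods have since given deterministic $m^{1+o(1)}$ bounds for decremental SCCs [BCK+24] and approximate distances [CLMW26]. They rely on dynamic minimum-ratio cuts and do not reach polylogarithmic overhead.

## 1.3 Contribution

We reprove the near-linear bound in full. The other theorems of [Pro20], on shortest paths and deterministic algorithms, are not treated here.

**Theorem 1.1** (see [BPW19, Pro20]). *There is a randomized data structure that explicitly maintains the SCCs of a decremental digraph and the set $R$ of vertices reachable from $s$. It is always correct and answers membership queries in constant time. Its expected total update time is $O(m\log^4 n)$ against an adaptive adversary.*

*Against a non-adaptive adversary it also supports path queries. It returns a simple path $P$ from $s$ to any vertex of $R$, or between any two vertices of an SCC, in time $O(|P|\log n)$.*

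**What Is Simpler.** Three parts of the earlier proof are no longer needed.

1. *The static decomposition.* The earlier algorithm calls a recursive procedure, Split, at preprocessing and after every separator it finds. Split has its own ES-trees and its own analyses of correctness, separator size and running time. We keep only its opening test, which grows two balls around a vertex. Our main observation is that a random root drawn after this test finds two heavy balls is, with probability $1/3$, the last root the cluster ever needs (Lemma 6.2). A bad root can therefore be discarded without any repair.
2. *Two-sided separators.* The earlier separators must be small relative to both sides of the cut, counted in a vertex set that grows over time. We use ordinary one-sided ball growing. One fixed weight function bounds both the recursion depth and the number of cut edges.
3. *Coupled levels.* We replace the hierarchy of condensed graphs and separator sets by one black-box reduction (Proposition 3.1). The only message passed between levels is that a set was split off.

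The simpler accounting also gives a bound that, to our knowledge, is the best known.

**Theorem 1.2.** *Theorem 1.1 holds with expected total update time $O(m\log^3 n\log\log n)$.*

**What Is Borrowed.** Halving a feedback set in $O(\log n)$ rounds is the idea of [BPW19]. So are ES-trees with acyclic zero-length edges, which build on [ES81, Ita88]. Random roots come from [RZ08]. Analyzing them through the last large set of small diameter comes from [CHI+16, BPW19]. Ordered partitions with edge separators appear in [BPW20], and carving light balls is familiar from directed low-diameter decompositions [BNW22]. We also use ball growing [Awe85], round-trip balls [CW04] and, for Theorem 1.2, Seymour's stopping rule [Sey95].

## 1.4 Organisation

Sections 2 and 3 define layouts and state the reduction. Sections 4 and 5 prove the two tools it uses, and Section 6 proves the reduction. Section 7 derives Theorem 1.1. Section 8 proves Theorem 1.2 and is not needed for Theorem 1.1.

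# 2 Preliminaries

**Weights.** Let $w(v)$ be one plus the number of edges initially incident to $v$. Weights never change. A set $S$ and its incident edges can be scanned in time $O(w(S))$. We put
$$M=w(V)=n+2m,\qquad h=\lceil\log_{3/2}M\rceil=O(\log n),$$
and write $\lg$ for $\log_2$.

**Definition 2.1.** A *layout* is an ordered partition of $V$ into *clusters* that evolves with $G$. It starts as the single cluster $V$ and changes only by *splitting off* a subset $B$ of a cluster $C$. The set $B$ becomes a cluster placed immediately before or after $C\setminus B$, which disappears if it is empty. We require:

- **(L1)** At the end of every stage, each cluster induces a strongly-connected subgraph.
- **(L2)** Each vertex belongs to at most $h$ of the sets that are split off.

An edge is *backward* if the cluster of its head precedes the cluster of its tail. The *cost* of the layout is the number of edges that are ever backward.

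A backward edge stays backward until it is deleted. An algorithm maintains a layout by reporting each set $B$ and the side on which it is placed. Scanning $B$ then updates the member lists of the clusters and marks the new backward edges. By (L2), this takes total time $O(Mh)$. The order itself need not be stored.

# 3 Overview

**Two Extreme Layouts.** Splitting off every vertex at stage 0 gives a layout of cost at most $m$. In a layout of cost $0$, every cycle stays inside a cluster, so by (L1) the clusters are the SCCs. We get from the first to the second by repeated halving.

**Proposition 3.1.** *Given the reports of a layout $\mathcal L$, we can maintain a layout $\mathcal L'$ with $\operatorname{cost}(\mathcal L')\le\operatorname{cost}(\mathcal L)/2$. If the deletions and $\mathcal L$ are independent of our random choices, the expected total time is $O(Mh^3)$.*

**Distances.** Fix $\mathcal L$ and call its clusters *blocks*. Each cluster of $\mathcal L'$ will be a union of blocks. Unless stated otherwise, "backward" refers to $\mathcal L$. At each stage, $\mathcal L$ finishes its update before we act.

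Give backward edges length $1$ and all other edges length $0$. Let $\operatorname{dist}_Y$ denote distance in $G[Y]$. Three facts are immediate.

- **(F1)** $\operatorname{dist}_Y(u,v)$ does not decrease as time passes or as $Y$ shrinks.
- **(F2)** If $Y$ contains a block, any two vertices of that block are at distance $0$.
- **(F3)** After contracting the blocks, every cycle other than a loop contains a backward edge.

**Halving the Cost.** We certify that a cluster of $\mathcal L'$ is strongly connected by shallow trees from and to a root. When a vertex drifts far from the root, we split off a ball around it. The ball is chosen so that few edges become backward in $\mathcal L'$, compared with the backward edges of $\mathcal L$ that it touches. We only split off balls that are lighter than the cluster originally was by a constant factor. This bounds both the work and the charge per vertex.

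# 4 Generalized ES-trees

**Lemma 4.1.** *Let $Y$ be a union of blocks, $r\in Y$ and $\delta\ge1$. Suppose that edges are deleted, blocks are split, and unions of blocks not containing $r$ are removed from $Y$. We can maintain $\min\{\operatorname{dist}_Y(r,v),\delta+1\}$ for all $v\in Y$ in total time $O(w(Y)(\delta+h))$, where $w(Y)$ is the initial weight. The same holds for distances to $r$.*

*Proof.* Each block $C\subseteq Y$ has a label $\lambda(C)$, initially $0$, which its vertices share. When a block splits, both parts inherit the label. An edge $(u,v)$ of $G[Y]$ between different blocks *supports* the block of $v$ if
$$\lambda(u)+\operatorname{length}(u,v)\le\lambda(v).$$
Each block stores a list of its supports. Initially, after the changes of each stage, and after each removal, we apply the following rule for as long as possible:

> If a block $C\not\ni r$ has $\lambda(C)\le\delta$ and no support, increment $\lambda(C)$.

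*Labels never exceed distances.* This holds initially, and updates preserve it by (F1). Suppose $r\notin C$ and $\lambda(C)$ equals the distance from $r$ to $C$. Let $(u,v)$ be the edge on which a shortest path first enters $C$. Then
$$\lambda(u)+\operatorname{length}(u,v)\le\operatorname{dist}_Y(r,v)=\lambda(C).$$
So $C$ has a support and is not incremented.

*Labels up to $\delta$ are exact once the rule stops.* Start at a block $C$ with $\lambda(C)\le\delta$ and repeatedly move to the tail of a support. Labels never rise along this walk, and they drop at every backward edge. By (F3), no block repeats, so the walk ends at the block of $r$. By (F2), it yields a path from $r$ to $C$ of length at most $\lambda(C)$.

*Running time.* Incrementing, splitting off or removing a set affects only the list entries of its incident edges, so it takes time proportional to its weight. A deletion takes constant time. During these operations we queue the blocks to which the rule applies, and we list those with label $\delta+1$. Each vertex is incremented at most $\delta+1$ times, split off at most $h$ times, and removed at most once.

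For distances to $r$, reverse all edges and the order of the blocks. ∎

# 5 Finding Separators

Put $\varepsilon=1/(4h)$ and $\rho=4h^2$.

**Lemma 5.1.** *Let $Y$ be a union of blocks and $v\in Y$. We can compute a union of blocks $B=\operatorname{Out}(v)$ with $v\in B\subseteq Y$, in time $O(w(B))$, such that*

1. *$\operatorname{dist}_Y(v,x)\le\rho$ for all $x\in B$, and*
2. *at most $\varepsilon b$ edges go from $B$ to $Y\setminus B$, where $b$ is the number of backward edges of $G[Y]$ with tail in $B$.*

*The ball $\operatorname{In}(v)$ has the same properties with all directions reversed.*

*Proof.* Let $B_j=\{x\in Y:\operatorname{dist}_Y(v,x)\le j\}$, which is a union of blocks by (F2). Let $b_j$ count the backward edges of $G[Y]$ with tail in $B_j$, and put $b_{-1}=0$. Return $B_j$ for the first $j\ge0$ with
$$b_j-b_{j-1}\le\varepsilon b_j. \tag{1}$$
An edge from $B_j$ to $Y\setminus B_j$ has length $1$, and its tail is at distance exactly $j$. There are at most $b_j-b_{j-1}$ such edges, which proves property 2.

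If (1) failed for all $j=0,\dots,\rho$, then $b_0\ge1$ and $b_j>(1+\varepsilon)b_{j-1}$ for $1\le j\le\rho$. This would give $b_\rho>(1+\varepsilon)^\rho\ge2^h>m$, which is impossible. Property 1 follows.

Breadth-first search with lengths $0$ and $1$ finds the sets $B_j$ in turn, scanning only edges incident to the returned ball. ∎

# 6 Handling Deletions

We now prove Proposition 3.1. Each cluster $Y$ of $\mathcal L'$ is managed by its own process, starting with Maintain($V$) at stage 0. A process remembers the weight $\mu$ that its cluster had at the start. It calls a set *light* if the set has weight at most $2\mu/3$, and *heavy* otherwise.

To *detach* a ball $B$, the process splits $B$ off in $\mathcal L'$. An out-ball is placed after $Y\setminus B$, and an in-ball before it. The process then sets $Y\leftarrow Y\setminus B$ and starts a new process Maintain($B$).

```
Maintain(Y)
 1  μ ← w(Y)
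 2  while Y ≠ ∅:
 3      take any v ∈ Y and grow Out(v) and In(v) in lockstep
 4      if one of them is light: detach it
 5      else:
 6          draw r ∈ Y with probability w(r)/w(Y); start the trees from and to r
 7          repeat:
 8              wait until some v ∈ Y has dist_Y(r,v) > 5ρ or dist_Y(v,r) > 5ρ
 9              B ← In(v) in the first case, and Out(v) otherwise
10              if B is light: detach it
11          until B is heavy
12          discard r and its trees
```

In line 3, the two searches alternate steps, and both stop as soon as one returns a light ball. The trees are those of Lemma 4.1 with $\delta=5\rho$. The ball in line 9 never contains $r$, since its radius is at most $\rho$.

At each stage, we pass the deletion and the splits of $\mathcal L$ to the trees. Each concerns at most one process, because clusters are unions of blocks. We then run the processes until all remaining ones are waiting in line 8.

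**Lemma 6.1.** *$\mathcal L'$ is a layout, and $\operatorname{cost}(\mathcal L')\le\operatorname{cost}(\mathcal L)/2$.*

*Proof.* While a process waits, every vertex of $Y$ reaches $r$ and is reached from $r$ in $G[Y]$. This gives (L1). The $i$-th detached ball containing a given vertex has weight at most $(2/3)^iM$. This gives (L2).

Let $k(v)$ be the number of edges incident to $v$ that are ever backward in $\mathcal L$. Write $k(S)=\sum_{v\in S}k(v)$, so that $k(V)=2\operatorname{cost}(\mathcal L)$.

When $B$ is detached from $Y$, the edges that become backward in $\mathcal L'$ are the edges of $G[Y]$ that leave an out-ball or enter an in-ball. By Lemma 5.1, there are at most $\varepsilon k(B)$ of them. Summing over all detached balls and using (L2),
$$\operatorname{cost}(\mathcal L')\le\varepsilon h\,k(V)=\operatorname{cost}(\mathcal L)/2. \qquad ∎$$

**Lemma 6.2.** *Each process draws at most three roots in expectation, conditioned on everything that happened before it started.*

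*Proof.* Fix all deletions and the entire evolution of $\mathcal L$. By assumption, they are independent of our draws. Call a set $K$ a *core* at stage $t$ if
$$w(K)>\mu/3\quad\text{and}\quad\operatorname{dist}_K(x,y)\le4\rho\ \text{ for all }x,y\in K\text{ at stage }t.$$
By (F1), it is then also a core at all earlier stages.

*Whenever line 6 is reached, $Y$ contains a core.* Let $v$ be the vertex from line 3, and put
$$K=\{x\in Y:\operatorname{dist}_Y(v,x)+\operatorname{dist}_Y(x,v)\le2\rho\}.$$
This set contains $\operatorname{Out}(v)\cap\operatorname{In}(v)$. Both balls are heavy and $w(Y)\le\mu$, so $w(K)>\mu/3$. Each $x\in K$ lies on a closed walk through $v$ of length at most $2\rho$, and all vertices of that walk belong to $K$. Going through $v$ therefore gives $\operatorname{dist}_K(x,y)\le4\rho$ for all $x,y\in K$.

*A root in the longest-lived core is the last root.* Consider one execution of line 6. Let $T$ be the last stage at which some subset of the present $Y$ is a core, and let $K$ be such a subset. By the previous paragraph, $T$ exists and is at least the current stage. Both $T$ and $K$ are determined before the draw, so $r\in K$ with probability greater than $1/3$. Suppose this happens.

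We show by induction that every ball grown in line 9 up to the end of stage $T$ avoids $K$, so that $K$ stays inside $Y$. Suppose $\operatorname{dist}_Y(r,v)>5\rho$. A vertex $x\in K\cap\operatorname{In}(v)$ would give
$$\operatorname{dist}_Y(r,v)\le\operatorname{dist}_K(r,x)+\operatorname{dist}_Y(x,v)\le4\rho+\rho,$$
a contradiction. The case of $\operatorname{Out}(v)$ is symmetric.

A ball that avoids $K$ has weight less than $\mu-\mu/3$, so it is light. Hence $r$ is kept through stage $T$. After that stage, $Y$ contains no core, so line 6 is never reached again.

Each draw is thus the last with conditional probability greater than $1/3$, and the lemma follows. ∎

*Proof of Proposition 3.1.* By Lemma 6.1, only the running time remains. Consider one process. Finding and detaching a light ball $B$ takes time $O(w(B))$, also in line 3 because the searches run in lockstep. These balls are disjoint, so together they take time $O(\mu)$.

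All other work belongs to some root: the two heavy balls before it is drawn, the draw, its trees, and the heavy ball that ends it. This is $O(\mu(\rho+h))$ per root. By Lemma 6.2, the process takes expected time $O(\mu(\rho+h))$.

By (L2), the values $\mu$ of all processes sum to at most $(h+1)M$. The expected total time is therefore
$$O\big(Mh(\rho+h)\big)=O(Mh^3). \tag{2}$$
∎

# 7 Putting It All Together

We now prove Theorem 1.1.

**Maintaining the SCCs.** First fix the deletion sequence. Let $\mathcal L_0$ be a layout of singletons. For $i=1,\dots,\ell=\lfloor\lg m\rfloor+1$, obtain $\mathcal L_i$ from $\mathcal L_{i-1}$ by Proposition 3.1, using fresh random bits. No level influences the levels below it, so the independence assumption holds.

The cost of $\mathcal L_\ell$ is at most $m/2^\ell<1$, so its clusters are the SCCs, whatever the random choices. The expected total time is $O(\ell Mh^3)=O(m\log^4n)$.

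**Maintaining Reachability.** Run a second copy on $G$ with an added, never deleted edge $(v,s)$ for each $v\ne s$. In this graph, the SCC of $s$ is $R$. We keep one bit per vertex and clear it when the vertex is separated from $s$, which happens at most once.

**Adaptive Adversaries.** We expose each SCC as a sorted list, named by its first vertex, and we expose $R$ by its bits. Sorting the sets that are split off takes total time $O(nh\log n)$. Each vertex points to its list, so membership queries take constant time.

Everything the adversary sees is now a function of the current graph alone. Once its own random bits are fixed, it produces the same deletions for every outcome of ours. The bound for a fixed sequence therefore applies.

**Path Queries.** We connect two vertices $u,v$ in a cluster $Y$ of $\mathcal L_i$ by a simple path in $G[Y]$, recursively. If $i=0$, then $u=v$. Otherwise the process of $Y$ is waiting. By the proof of Lemma 4.1, the first entries of its support lists form an in-tree and an out-tree on the blocks of $Y$, rooted at the block of $r$.

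Walk from the block of $u$ along the in-tree, and from the block of $v$ backwards along the out-tree. The two walks alternate steps, and a walk that reaches the root stays there. Stop as soon as some block has been visited by both. Joining the walks at that block gives a simple path $Q$ of blocks. It contains the whole of the walk that moved last, so it was found in time $O(|Q|)$.

Inside each block of $Q$, connect the entry vertex to the exit vertex by recursing on level $i-1$. The blocks are disjoint, so the resulting path $P$ is simple. On each level, the blocks used are disjoint and each meets $P$. The query therefore takes time $O(\ell|P|)$.

For a path from $s$ to $v\in R$, query the second copy. A simple path that starts at $s$ uses none of the added edges. Queries do not change the data structure, so the update bound is unaffected when the deletions are fixed in advance. This completes the proof of Theorem 1.1. ∎

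# 8 Improving the Running Time

To prove Theorem 1.2, we replace (1) by a stopping rule in the style of Seymour [Sey95]. See [BFHL25] for its use in static directed decompositions. Put $\varepsilon=1/(24h)$ and $\rho=24h\lceil\lg h\rceil$.

Each process keeps the number $\kappa$ of backward edges of $G[Y]$, updating it during the scans it already performs. Let $y_j=\lg(4\kappa/b_j)$. We stop growing at the first $j$ with
$$b_j=0\quad\text{or}\quad b_j-b_{j-1}\le\varepsilon b_j\lceil y_j\rceil.$$
The value $\lceil y_j\rceil$ can be read from a table of size $O(m)$.

**The Radius.** Suppose the rule fails for $j=0,\dots,\rho$. Then $2\le y_j\le\lg(4m)\le2h$ for these $j$. For $j\ge1$ we also have
$$y_{j-1}-y_j=\lg\frac{b_j}{b_{j-1}}\ge1-\frac{b_{j-1}}{b_j}>\varepsilon y_j.$$
Hence $y_0>2(1+\varepsilon)^\rho\ge2h$, a contradiction. The radius is again at most $\rho$.

**The Cost.** Suppose a process started on the set $X$ detaches $B$, and let $b$ be the final value of $b_j$. If $b=0$, no edge becomes backward in $\mathcal L'$. Otherwise, at most $2\varepsilon b\lg(4\kappa/b)$ edges do.

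With $k$ as in Lemma 6.1, we have $\kappa\le k(X)$ and $b\le k(B)\le k(X)$. The function $x\lg(4z/x)$ increases in $z$, and increases in $x$ for $x\le z$. The number of new backward edges is therefore at most
$$2\varepsilon\,k(B)\lg\frac{4k(X)}{k(B)}.$$

Distribute this amount over the vertices $v\in B$ in proportion to $k(v)$. Fix $v$ with $k(v)\ge1$. The processes that contain $v$ start on sets $V=X_0\supseteq\dots\supseteq X_p$ with $p\le h$, and
$$\sum_{i=1}^{p}\lg\frac{4k(X_{i-1})}{k(X_i)}\le2h+\lg k(V)\le3h.$$
So $\operatorname{cost}(\mathcal L')\le6\varepsilon h\,k(V)=\operatorname{cost}(\mathcal L)/2$.

**The Running Time.** Lemma 6.2 holds for any $\rho$. By the left-hand side of (2), each level now takes expected time $O(Mh^2\log h)$. Section 7 is unchanged, and Theorem 1.2 follows. ∎

# 9 Conclusion

Randomness enters this proof only in the choice of the root, and only Lemma 6.2 depends on it. Two questions remain open to our knowledge.

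**Deterministic Algorithms.** Can Proposition 3.1 be made deterministic with polylogarithmic overhead?

**Adaptive Path Queries.** A reported path may reveal the roots. Can paths be reported against an adaptive adversary with total update time $\tilde O(m)$?
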